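\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\wt}{{\rm wt}}
\newcommand{\gr}{{\rm gr}\,}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\1}{{\bf 1}}
\newcommand{\pr}{\par\vspace{3mm}\noindent[{\bf Proof}]\qquad}
\newcommand{\prend}{\hfill\rule[-2pt]{3pt}{6pt}\par\vspace{3mm}}
\newcommand{\st}[2]{\par\vspace{3mm}\noindent{\bf #1}\quad{\it #2}\par\vspace{3mm}}

\begin{document}
\title{$C_2$-cofiniteness and the Growth of Vertex Operator Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be a simple self-dual vertex operator algebra of CFT type.
We prove that $V$ is $C_2$-cofinite if and only if it has a nonzero module of growth
$e^{O(\sqrt n)}$ whose growth rate is attained by products of fields of total weight $O(\sqrt n)$.
We also prove that growth $e^{O(\sqrt n)}$ of $V$ forces growth $e^{o(\sqrt n)}$ of $V/C_2(V)$.
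Neither finite generation nor unitarity is assumed.
\end{abstract}

\section{Introduction}
Most general theorems on a vertex operator algebra (VOA) $V$ start from a cofiniteness condition.
Zhu \cite{Z} used the finite dimensionality of
$$R(V)=V/C_2(V),\qquad C_2(V)={\rm Span}_{\C}\{a_{-2}b\mid a,b\in V\},$$
to prove modular invariance, and conjectured that it follows from rationality.
Miyamoto \cite{M} showed that cofiniteness conditions pass to fusion products. He deduced that a
simple self-dual VOA is $C_2$-cofinite if a nonzero module and its dual are.
Recently Zhu's conjecture was proved for simple strongly finitely generated VOAs of CFT type by
Dong, Gao, Ren and Zhu \cite{DGRZ}, and for simple unitary VOAs by Dong, Ren, Xu and Zhu \cite{DRXZ}.

Without these two hypotheses, one has to control infinitely many possible generators at once.
Even if every element of positive weight in $R(V)$ is nilpotent, this does not by itself bound $\dim R(V)$.
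We do not settle Zhu's conjecture in this generality. Our purpose is to give a numerical
characterization of $C_2$-cofiniteness which needs neither hypothesis, and in which
finite generation is part of the conclusion.

Throughout, $V=\oplus_{n\geq 0}V_n$ is a simple VOA with $V_0=\C\1$ and $V\cong V'$.
A ``module'' is an $\N$-gradable module $W=\oplus_{m\geq 0}W_{(m)}$ with $W_{(0)}\neq 0$ and
$\dim W_{(m)}<\infty$ for all $m$. We write $W_{\leq n}=\oplus_{m\leq n}W_{(m)}$, and similarly for other graded spaces.

\st{Definition 1}{A ``word'' is a product $a^1_{j_1}\cdots a^r_{j_r}$ with $r\geq0$, homogeneous $a^i\in V$ and
$j_i\in\Z$. Its ``mass'' is $\sum_i\wt(a^i)$. Let $G_p(W)$ be the span of the images of $W_{(0)}$ under
all words of mass at most $p$. Set
$$d_W(n)=\dim W_{\leq n},\qquad d_W(p,n)=\dim\,(G_p(W)\cap W_{\leq n}),$$
$$\gamma(W)=\limsup_{n\to\infty}\frac{\log d_W(n)}{\sqrt n},\qquad
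\gamma_K(W)=\limsup_{n\to\infty}\frac{\log d_W(K\sqrt n,n)}{\sqrt n}\quad (K\geq0).$$
We also set $\rho(d)=\dim R(V)_{\leq d}$.}

For $W=V$, the spaces $G_p(V)$ form Li's increasing filtration \cite{L1}.
We use $\gamma$ for other graded spaces as well.
For a strongly rational VOA, $\gamma(V)=2\pi\sqrt{c_{\rm eff}/6}$, where $c_{\rm eff}$ is the
effective central charge. Our main tool is the following inequality.

\st{Key Theorem}{For every module $W$ and all $k,d,p,n\in\N$,
$$\rho(d)^k\,d_W(p,n)\leq d_W(n+2kp+2k^2d).$$}

The term $2kp$ does not depend on $d$. This is what lets us bound all weights of $R(V)$ together.

\st{Main Theorem}{Let $V$ be a simple self-dual VOA of CFT type.
\begin{enumerate}
\item[(1)] We always have $\lim_{K\to\infty}\gamma_K(V)=\gamma(V)$ in $[0,\infty]$.
\item[(2)] $V$ is $C_2$-cofinite if and only if $\gamma_K(W)=\gamma(W)<\infty$ for some module $W$ and some $K$.
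For any such pair,
$$\dim V/C_2(V)\leq e^{K\gamma(W)}.$$
If $V$ is $C_2$-cofinite, we may take $W=V$.
\item[(3)] If $\gamma(V)<\infty$, then $\log\rho(d)=o(\sqrt d)$.
\end{enumerate}}

Gaberdiel and Neitzke \cite{GN} proved that a $C_2$-cofinite VOA is spanned by words with
non-repeating modes, and Buhl \cite{B} extended this to modules. The ``only if'' part of (2) follows from
their work. The ``if'' part is a converse in which the words need not span: they only have to
reach the same growth rate.

Let $\gr V$ be the commutative differential algebra generated by $R(V)$ which Li \cite{L2} associates to $V$
(see \S4). As a consequence, it is enough to check nilpotency on finitely many fields,
provided that they carry the growth.

\st{Corollary 2}{$V$ is $C_2$-cofinite if and only if there are finitely many homogeneous nilpotent
elements of $R(V)$ which generate a differential subalgebra $D$ of $\gr V$ with $\gamma(D)=\gamma(V)$.}

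Moving modes between the points of a correlation function is the method of Nahm \cite{N}, Huang \cite{H} and
Miyamoto \cite{M} for bounding spaces of such functions from above. In \S2 we use it for a lower bound.
In \S3 we count zeros and poles of a determinant, as in the classical Fuchs relation.
If one forgets the mass, the result of \S3 gives $\log d_V(m)\leq\gamma(V)\sqrt m$.
A bound of this kind for characters appears in \cite{DGRZ}, and we do not claim it as new.
What we need is the control of the mass.

\section{Proof of Key Theorem}
We use the rationality and commutativity of matrix coefficients and the contragredient module $W'$
(see \cite{FHL}). For $a\in V_h$, $w\in W$ and $x\in W'$, we have
$$\langle a_jw,x\rangle=(-1)^h\sum_{i\geq0}\frac{1}{i!}\langle w,(L(1)^ia)_{2h-j-2-i}\,x\rangle.\eqno{(2.1)}$$
Hence the transpose of a word of mass at most $p$ is a linear combination of words of mass at most $p$.
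The same formula holds for the nondegenerate symmetric invariant form $(\,,\,)$ on $V$, which we
normalize by $(\1,\1)=1$. Let $\Omega=C_2(V)^{\perp}$. This is a graded subspace of $V$ with
$\1\in\Omega$ and $\dim\Omega_{\leq d}=\rho(d)$.

\st{Lemma 3}{If $\varphi\in\Omega$, $a\in V_h$ and $j\geq 2h$, then $a_j\varphi=0$.}

\pr
By (2.1), $(a_j\varphi,b)$ is a linear combination of numbers $(\varphi,c_lb)$ with $c\in V$ and $l\leq-2$.
Since $c_lb\in C_2(V)$, they vanish for every $b\in V$.
\prend

The theorem is clear for $k=0$. Let $k\geq1$ and fix distinct nonzero $z_1,\ldots,z_k\in\C$.
For $w\in W$, $x\in W'$ and $v^i\in V$, the series
$$\langle w,Y(v^1,y_1)\cdots Y(v^k,y_k)x\rangle$$
is an expansion of a rational function with poles only along $y_i=0$ and $y_i=y_j$.
Its value at $(z_1,\ldots,z_k)$ defines a linear functional $\Phi_w$ on $W'\otimes V^{\otimes k}$.
We say that a tensor $\xi$ is ``seen at level $N$'' if $\Phi_w(\xi)\neq0$ for some $w\in W_{\leq N}$.

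For homogeneous $a\in V$ and a Laurent polynomial $f=\sum_jf_jz^j$, put $a[f]=\sum_jf_ja_j$ and
$$\Delta(a,f)=a[f]^{\langle 0\rangle}+\sum_{i=1}^k\sum_{l\geq0}\frac{f^{(l)}(z_i)}{l!}\,a_l^{\langle i\rangle}.$$
Here $\langle0\rangle$ indicates the action on $W'$, and $\langle i\rangle$ the action on the $i$-th copy of $V$.
The ``cost'' of $\Delta(a,f)$ is $\deg f+1-\wt(a)$, where $\deg f$ is the largest exponent in $f$.

\st{Lemma 4}{If $\Delta(a,f)$ has cost $c$ and $\Delta(a,f)\xi$ is seen at level $N$, then
$\xi$ is seen at level $N+c$.}

\pr
The commutator formula $[a_j,Y(v,y)]=\sum_{l\geq0}\binom jl y^{j-l}Y(a_lv,y)$ gives
$$\Phi_w\circ\Delta(a,f)=\Phi_{a[f]^tw},$$
where $a[f]^t$ is the transpose of the action of $a[f]$ on $W'$.
The transpose of $a_j$ raises degrees in $W$ by $j+1-\wt(a)$. Hence $a[f]^t$ maps
$W_{\leq N}$ into $W_{\leq N+c}$.
\prend

For $m\leq n$, let $X_m\subseteq W'_{(m)}$ be a complement of the annihilator of $G_p(W)\cap W_{(m)}$.
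Set $X=\oplus_{m\leq n}X_m$, so that $\dim X=d_W(p,n)$. We claim that every nonzero
$$\xi\in X\otimes(\Omega_{\leq d})^{\otimes k}$$
is seen at level $N=n+2kp+2k^2d$. This embeds $X\otimes(\Omega_{\leq d})^{\otimes k}$ into the dual of $W_{\leq N}$
and so proves the theorem.

We first lower the factor in $W'$. Let $m$ be the largest integer such that the component $\xi_m$ of $\xi$ in
$X_m\otimes\Omega^{\otimes k}$ is nonzero. Some element of $G_p(W)\cap W_{(m)}$ has a nonzero contraction with $\xi_m$.
By (2.1), there is a word
$$B=b^1_{j_1}\cdots b^r_{j_r}$$
of mass at most $p$ which lowers degrees by $m$ and satisfies $B^{\langle0\rangle}\xi_m\neq0$.
Set $g(z)=\prod_{i=1}^k(1-z/z_i)$ and replace each letter $b_j$ of $B$ by
$$\Delta\bigl(b,\;z^jg(z)^{2\wt(b)}\bigr).\eqno{(2.2)}$$
The function in (2.2) vanishes to order $2\wt(b)$ at each $z_i$. By Lemma 3, the operator (2.2) acts on
$W'\otimes\Omega^{\otimes k}$ through $W'$ only. Since $g(0)=1$, it acts there as $b_j$ plus a combination of
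$b_l$ with $l>j$. The product of these operators is therefore $B^{\langle0\rangle}$ plus terms which lower
degrees by more than $m$. It sends $\xi$ to
$$\xi^0=B^{\langle0\rangle}\xi_m\in W'_{(0)}\otimes(\Omega_{\leq d})^{\otimes k},\qquad \xi^0\neq0.$$
The sum of the costs is
$$\sum_{s=1}^r\bigl(j_s+1-\wt(b^s)\bigr)+2k\sum_{s=1}^r\wt(b^s)\leq n+2kp.\eqno{(2.3)}$$

We next lower the other factors one at a time. Suppose that we have obtained
$$0\neq\xi^{i-1}\in W'_{(0)}\otimes(\C\1)^{\otimes(i-1)}\otimes(\Omega_{\leq d})^{\otimes(k-i+1)}.$$
Let $e\leq d$ be the largest weight which occurs in the $i$-th copy of $V$. If $e=0$, put $\xi^i=\xi^{i-1}$.
Otherwise some $a\in V_e$ has a nonzero contraction with this copy. Apply (2.1) to $a=a_{-1}\1$.
We get $b\in V_h$ with $h\leq e$ such that $b_j^{\langle i\rangle}\xi^{i-1}\neq0$ for $j=h+e-1\geq0$. Take the polynomial
$$f(z)=(z-z_i)^j\Bigl(\frac z{z_i}\Bigr)^h\prod_{l\neq i}\Bigl(\frac{z-z_l}{z_i-z_l}\Bigr)^{2h}.$$
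The operator $b[f]$ kills $W'_{(0)}$, because it involves only $b_s$ with $s\geq h$.
By Lemma 3, the terms of $\Delta(b,f)$ at the points $z_l$ with $l\neq i$ kill $\xi^{i-1}$.
The term at $z_i$ is $b_j$ plus modes which lower weights by more than $e$. Thus
$$\xi^i:=\Delta(b,f)\xi^{i-1}=b_j^{\langle i\rangle}\xi^{i-1}$$
is nonzero and has $\C\1$ in the $i$-th place. The cost is
$$e+h+2h(k-1)\leq 2kd.\eqno{(2.4)}$$

Finally, $\xi^k=x\otimes\1^{\otimes k}$ with $0\neq x\in W'_{(0)}$, and this is seen at level $0$.
By Lemma 4, (2.3) and (2.4), $\xi$ is seen at level $n+2kp+2k^2d$.
This proves the claim and Key Theorem.
\prend

\section{On products at roots of unity}
Key Theorem is useful when $d_W(p,n)$ is large for $p$ much smaller than $n$.
In this section we construct many vectors of small mass in $V$.

Fix $k,m\geq1$ and set $\zeta=e^{2\pi\sqrt{-1}/k}$ and $E=(V_{\leq m})^{\otimes k}$.
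For $\xi=v^1\otimes\cdots\otimes v^k\in E$, the weight $n$ component of
$Y(v^1,y_1)\cdots Y(v^k,y_k)\1$ is an expansion of a $V_n$-valued rational function with poles only along $y_i=y_j$.
Let $P_n(\xi)$ be its value at $y_i=\zeta^i$. All coefficients of the expansion lie in the subspace
$G_{km}(V)\cap V_n$, and so we obtain linear maps
$$P_n:E\to G_{km}(V)\cap V_n.\eqno{(3.1)}$$
Put $E^n=\cap_{j<n}{\rm Ker}\,P_j$ and $o(\xi)=\sup\{n\mid\xi\in E^n\}$.

For $\eta=u^1\otimes\cdots\otimes u^k\in E$, consider the rational function with expansion
$$\bigl(\1,\,Y(u^1,x_1)\cdots Y(u^k,x_k)\,Y(t^{L(0)}v^1,ty_1)\cdots Y(t^{L(0)}v^k,ty_k)\1\bigr).\eqno{(3.2)}$$
We have $u_jv=0$ for $u,v\in V_{\leq m}$ and $j\geq2m$. Hence, up to a power of $t$, its denominator divides
$$\prod_{i<j}(x_i-x_j)^{2m}(y_i-y_j)^{2m}\prod_{i,j}(x_i-ty_j)^{2m}.\eqno{(3.3)}$$
Setting $x_i=y_i=\zeta^i$, we obtain a bilinear form $F(\eta,\xi;t)$ on $E$ with values in $\C(t)$.

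\st{Lemma 5}{The form $F$ has the following properties.
\begin{enumerate}
\item[(1)] $F(\eta,\xi;t)$ vanishes to order at least $o(\xi)$ at $t=0$, and to order at least $o(\eta)$ at $t=\infty$.
\item[(2)] Its only poles are at the $k$-th roots of unity, and each has order at most $2km$.
\item[(3)] The determinant of $F$ is not identically zero.
\end{enumerate}}

\pr
We use $Y(t^{L(0)}v,ty)=t^{L(0)}Y(v,y)t^{-L(0)}$. It shows that the coefficient of $t^n$ in (3.2) is obtained by
applying $(\1,Y(u^1,x_1)\cdots Y(u^k,x_k)\,\cdot\,)$ to the weight $n$ component of
$Y(v^1,y_1)\cdots Y(v^k,y_k)\1$. By (3.3), expansion in $t$ commutes with the substitution $x_i=y_i=\zeta^i$.
Thus $F$ is regular at $t=0$, and its coefficient of $t^n$ is a linear function of $P_n(\xi)$.
Conjugation by $t^{-L(0)}$ and commutativity give
$$F(\eta,\xi;t)=F(\xi,\eta;t^{-1}).$$
This proves (1). At each $k$-th root of unity, exactly $k$ of the linear factors $\zeta^i-t\zeta^j$ vanish.
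So (2) follows from (1) and (3.3).

For (3), define $Q(u,v)=(\1,Y(u,z)v)|_{z=1}$. Invariance of the form gives
$$Q(u,v)=\bigl(e^{L(-1)}e^{L(1)}(-1)^{L(0)}u,\,v\bigr)=\bigl(e^{L(1)}(-1)^{L(0)}u,\,e^{L(1)}v\bigr).$$
Since $e^{L(1)}$ is invertible on $V_{\leq m}$, the form $Q$ is nondegenerate on $V_{\leq m}$.
For homogeneous $u$ and $v$, we have
$$Y(u,z)v=z^{-\wt(u)-\wt(v)}\bigl(Q(u,v)\1+O(z)\bigr).$$
As $t\to1$, the $k$ pairs of points $\zeta^i$, $t\zeta^i$ collide at $k$ distinct places.
Let all $u^i$ and $v^i$ be homogeneous, and write $\wt(\eta)$ and $\wt(\xi)$ for the total weights.
Associativity, applied to each pair, gives
$$\lim_{t\to1}(1-t)^{\wt(\eta)+\wt(\xi)}F(\eta,\xi;t)=\prod_{i=1}^k\zeta^{-i(\wt(u^i)+\wt(v^i))}Q(u^i,v^i).$$
Hence, in a basis of homogeneous pure tensors and after a rescaling of rows and columns,
the matrix of $F$ tends to that of $Q^{\otimes k}$. The latter is invertible.
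\prend

\st{Lemma 6}{For all $k,m\geq1$,
$$d_V(km,k^2m)\geq\frac{d_V(m)^k}{k^2m+1}.$$}

\pr
Let $N=\dim E=d_V(m)^k$ and choose a basis $\xi_1,\ldots,\xi_N$ of $E$ which contains a basis of every $E^n$.
By Lemma 5, $\det(F(\xi_\alpha,\xi_\beta;t))$ is a nonzero rational function with at most $2k^2mN$ poles,
counted with multiplicity. Looking at the columns, we see that it vanishes to order at least
$\sum_\alpha o(\xi_\alpha)$ at $0$. The rows give the same bound at $\infty$. Therefore
$$\sum_{\alpha=1}^No(\xi_\alpha)\leq k^2mN.$$
It follows that $(k^2m+1)\dim E^{k^2m+1}\leq k^2mN$, that is,
$$\dim E/E^{k^2m+1}\geq N/(k^2m+1).$$
By (3.1), the map $P_0+\cdots+P_{k^2m}$ embeds this quotient into $G_{km}(V)\cap V_{\leq k^2m}$.
\prend

\section{Proof of Main Theorem}
We first recall the following facts from \cite{L2}. Let $F^sV$ be the span of the vectors
$$a^1_{-1-j_1}\cdots a^r_{-1-j_r}\1\qquad(j_i\geq0)\eqno{(4.1)}$$
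with $\sum_ij_i\geq s$. Then $\gr V=\oplus_sF^sV/F^{s+1}V$ is a commutative algebra with a derivation $\partial$
induced by $L(-1)$. It is generated as a differential algebra by $F^0V/F^1V=R(V)$. The class of (4.1) in
degree $\sum_ij_i$ is $\prod_i\partial^{j_i}\bar a^i/j_i!$, where $\bar a=a+C_2(V)$.
In each weight, $\gr V$ and $V$ have the same dimension.

The next lemma is the spanning argument of \cite{GN} and \cite{L2}, applied to a subalgebra.

\st{Lemma 7}{Let $A$ be a finite dimensional graded subalgebra of $R(V)$ with weights at most $N$.
Let $D$ be the differential subalgebra of $\gr V$ generated by $A$. Then
$\gamma(D)<\infty$ and $\gamma(D)\leq\gamma_{\sqrt2N}(V)$.}

\pr
$D$ is spanned by monomials $\partial^{j_1}x^1\cdots\partial^{j_r}x^r$ with homogeneous $x^i\in A$ of positive weight.
If a monomial contains $\partial^jx\,\partial^jy$, we use
$$\binom{2j}{j}\partial^jx\,\partial^jy=\partial^{2j}(xy)-\sum_{i\neq j}\binom{2j}{i}\partial^ix\,\partial^{2j-i}y.$$
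Each resulting monomial is either shorter, or has the same length and a larger value of $\sum_ij_i^2$.
Since $\sum_ij_i$ is unchanged, this process stops. So we may assume $j_1>\cdots>j_r\geq0$, with the $x^i$
taken from a fixed homogeneous basis.

Such a monomial has weight at least $\sum_i(j_i+1)\geq r(r+1)/2$.
The number of those of weight at most $n$ is bounded by the sum of the coefficients of $q^0,\ldots,q^n$ in
$\prod_{j\geq1}(1+q^j)^{\dim A}$, which is $e^{O(\sqrt n)}$.
Each of them has $r\leq\sqrt{2n}$, and so it lifts to a multiple of a vector (4.1) of mass at most $N\sqrt{2n}$.
Lifts of linearly independent monomials are linearly independent. Hence
$\dim D_{\leq n}\leq d_V(N\sqrt{2n},n)$.
\prend

We now prove Main Theorem.

(1) Fix $m\geq1$. For $n\geq m$, put $k=\lfloor\sqrt{n/m}\rfloor$. Then $km\leq\sqrt m\sqrt n$ and $k^2m\leq n$,
so Lemma 6 gives $d_V(\sqrt m\sqrt n,n)\geq d_V(m)^k/(n+1)$. Letting $n\to\infty$, we get
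$$\gamma(V)\geq\gamma_{\sqrt m}(V)\geq\frac{\log d_V(m)}{\sqrt m}.$$
The upper limit of the right side is $\gamma(V)$, and $\gamma_K(V)$ is nondecreasing in $K$. This proves (1).

(2) If $V$ is $C_2$-cofinite, we apply Lemma 7 to $A=R(V)$. Then $D=\gr V$, and so
$\gamma_{\sqrt2N}(V)=\gamma(V)<\infty$.

For the converse, let $W$ be any module with $\gamma=\gamma(W)<\infty$. Fix $K\geq0$, $t>0$ and $d\in\N$.
Apply Key Theorem with $p=\lfloor K\sqrt n\rfloor$ and $k=\lfloor t\sqrt n\rfloor$.
The level on its right side is at most $(1+2tK+2t^2d)n$.
Taking logarithms, dividing by $\sqrt n$ and passing to upper limits, we obtain
$$t\log\rho(d)+\gamma_K(W)\leq\gamma\sqrt{1+2tK+2t^2d}.$$
Since $\sqrt{1+2x}\leq1+x$, this gives
$$\log\rho(d)\leq\gamma K+\gamma td+\frac{\gamma-\gamma_K(W)}{t}.\eqno{(4.2)}$$
If $\gamma_K(W)=\gamma$, we let $t\to0$ and get $\rho(d)\leq e^{\gamma K}$.
This bound is independent of $d$. Hence $\dim R(V)\leq e^{\gamma K}$.

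(3) Take $W=V$ and $t=s/\sqrt d$ in (4.2), where $s>0$. Then
$$\limsup_{d\to\infty}\frac{\log\rho(d)}{\sqrt d}\leq\gamma s+\frac{\gamma-\gamma_K(V)}{s}.$$
By (1), the last term tends to $0$ as $K\to\infty$. We then let $s\to0$.
This finishes the proof of Main Theorem.
\prend

To prove Corollary 2, note that finitely many homogeneous nilpotent elements generate a finite dimensional
graded subalgebra $A$ of $R(V)$. If $\gamma(D)=\gamma(V)$, then Lemma 7 gives
$\gamma_{\sqrt2N}(V)=\gamma(V)<\infty$, and $V$ is $C_2$-cofinite by Main Theorem (2).
Conversely, if $V$ is $C_2$-cofinite, we take a homogeneous basis of the positive weight part of $R(V)$.
\prend

\section{Discussion}
When $V$ is not $C_2$-cofinite and $\gamma(V)<\infty$, the numbers $\gamma_K(V)$ approach $\gamma(V)$
without reaching it. The size of $R(V)$ limits the speed of this convergence.

\st{Proposition 8}{Let $W$ be a module with $0<\gamma=\gamma(W)<\infty$.
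If $\rho(d)\geq e^{\gamma K+1}$, then $\gamma-\gamma_K(W)\geq1/(4\gamma d)$.
In particular, if $R(V)$ has a non-nilpotent homogeneous element of weight $h>0$, then
$$\gamma-\gamma_K(W)\geq\frac{e^{-\gamma K}}{8e\gamma h}\qquad\mbox{for all }K\geq0.$$}

\pr
By (4.2), we have $\gamma-\gamma_K(W)\geq t-\gamma dt^2$. Take $t=1/(2\gamma d)$.
In the second case $\rho(d)>d/h$, and so we may take $d=\lceil he^{\gamma K+1}\rceil\leq2he^{\gamma K+1}$.
\prend

For the Heisenberg VOA of rank one, $d_V(p,n)$ counts the partitions of integers up to $n$ into at most $p$ parts.
Erd\H{o}s and Lehner \cite{EL} showed that a typical partition of $n$ has on the order of $\sqrt n\log n$ parts.
Main Theorem shows that a mass of larger order than $\sqrt n$ is a general phenomenon. In any module with $\gamma(W)<\infty$,
mass $O(\sqrt n)$ fails to attain the growth rate unless $V$ is $C_2$-cofinite.

We end with what remains of Zhu's conjecture for simple self-dual VOAs of CFT type.
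By Corollary 2, it is equivalent to the following statement: if $V$ is rational, then finitely many nilpotent
elements of $R(V)$ carry the whole growth rate $\gamma(V)$. These elements need not be shown to generate $R(V)$.
We have not derived this statement from rationality, nor even the finiteness of $\gamma(V)$.

\end{document}
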